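\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\kk{\Bbbk}
\newcommand\cC{\mathcal{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\hcL{\hat{\mathcal{L}}}
\newcommand\Heis{\mathcal{H}\mathit{eis}}
\newcommand\bB{\mathbf{B}}
\newcommand\ba{\mathbf{a}}
\newcommand\one{\mathbf{1}}
\newcommand\rW{\mathrm{W}}
\newcommand\fW{\mathfrak{W}}
\newcommand\sS{\mathsf{S}}
\newcommand\sL{\mathsf{L}}
\newcommand\op{\mathrm{op}}
\newcommand\up{{\uparrow}}
\newcommand\dn{{\downarrow}}
\newcommand\cl[1]{\langle #1 \rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ev}{ev}
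\DeclareMathOperator{\pr}{pr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The trace of the Frobenius Heisenberg category]{Induced characters and the trace of the Frobenius Heisenberg category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Reeks and Savage identifying the trace of the Frobenius Heisenberg category, as a vector space, with a central reduction of the Frobenius W-algebra. The proof covers every symmetric graded Frobenius superalgebra and every central charge. Linear independence comes from the formula for an induced character, and no diagram has to be evaluated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Khovanov's Heisenberg category \cite{Kho14} encodes induction and restriction for symmetric groups in a calculus of planar diagrams. Through the work of \cite{RS17,MS18,Bru18,Sav19}, it became one member of a family $\Heis_k(A)$ indexed by a central charge $k \in \Z$ and a graded Frobenius superalgebra $A$. For symmetric $A$, Brundan, Savage, and Webster \cite{BSW21} found bases for all morphism spaces of these categories.

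Cautis, Lauda, Licata, and Sussan \cite{CLLS18} showed that the trace of Khovanov's category is governed by the W-algebra $\fW_{1+\infty}$. Reeks and Savage \cite{RS20} then attached a Lie superalgebra $\fW(A)$, with enveloping algebra $\rW(A)$, to each symmetric $A$. Their main theorem \cite[Th.~6.1]{RS20} says that ordered products of certain decorated cycles and bubbles form a basis of the trace, and so there is a linear isomorphism
\[
  \rW(A)/(C-k) \xrightarrow{\cong} \Tr(\Heis_k(A)).
\]
The purpose of this paper is to give a simpler proof of that theorem, which is Theorem~\ref{main} below.

As in \cite{RS20}, we start from the bases of \cite{BSW21}, reduce to the cocenters of the affine wreath product algebras $H_n$, and compute these cocenters. In both steps the difficulty is to rule out unexpected relations, and in both we do so by writing down a trace function. For the reduction, the function cuts a diagram at its narrowest level and recomposes the halves in the other order (Proposition~\ref{triangle}). For $H_n$, we specialize the dots to shifted Jucys--Murphy elements, multiply the tokens around a cycle, and induce from parabolic subalgebras. This sends each proposed basis element to a positive multiple of the corresponding monomial in a free supercommutative algebra, up to terms of lower order (Proposition~\ref{wreath}). Section~\ref{sec:comments} compares the two proofs.

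Both constructions have precedents. Computing a trace by means of a projection with the trace property is the method of \cite{BHLZ17}, extended to cellular categories in \cite{EL16}; see \cite{Bal26} for a related result on Reedy categories. Ciubotaru and He \cite{CH16} used characters of induced modules to prove linear independence in cocenters of graded affine Hecke algebras, whose homology had been computed by Solleveld \cite{Sol10}. Reeks \cite{Ree17} adapted their method to Hecke--Clifford algebras. Characters of finite-dimensional modules vanish on the radical of $A$, so we use a character with values in the cocenter of $A$ instead. It is built from the Jucys--Murphy elements of \cite[\S4]{Sav20} and the classical cycle products of \cite[Ch.~I, App.~B]{Mac95}. For undeformed wreath products, all Hochschild homology groups are described in \cite{ABL25,Nor25}.

\subsection*{Conventions}

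We work over a field $\kk$ of characteristic zero, and $\N = \{0,1,2,\dotsc\}$. Elements appearing in formulas are homogeneous, $\bar f$ is the parity of $f$, and $[f,g] = fg - (-1)^{\bar f \bar g} gf$. Tensor products, opposite algebras, and permutations of tensor factors follow the Koszul sign rule.

Throughout, $A$ is a symmetric graded Frobenius superalgebra with even trace map $\tr$ of degree $-2d$. We fix a homogeneous basis $\bB_A$, with dual basis given by $\tr(b^\vee c) = \delta_{b,c}$. Sums over $b$ run over $\bB_A$. Thus
\begin{equation} \label{dual}
  \sum_b \tr(b^\vee a)\, b = a = \sum_b \tr(ab)\, b^\vee, \qquad a \in A.
\end{equation}

\section{Cocenters and traces}

The \emph{trace} $\Tr(\cC)$ of a linear supercategory $\cC$ is the quotient of $\bigoplus_X \End(X)$ by the span of the $[f,g]$, for $f \colon X \to Y$ and $g \colon Y \to X$. We write $\cl f$ for the class of $f$. A \emph{trace function} is a linear map on $\bigoplus_X \End(X)$ that factors through $\Tr(\cC)$. If $\cC$ is monoidal, then $\Tr(\cC)$ has the product $\cl f \cl g = \cl{f \otimes g}$. The trace of a superalgebra $R$, viewed as a category with one object, is its \emph{cocenter} $C(R)$.

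We will use the identity
\begin{equation} \label{rotate}
  [fg,h] = [f,gh] + (-1)^{\bar f(\bar g + \bar h)} [g,hf].
\end{equation}
It shows that $[R,R]$ is spanned by the $[g,R]$ with $g$ in any homogeneous generating set. In particular, $C(R \otimes R') = C(R) \otimes C(R')$. The next lemma is the usual Morita invariance of the trace (cf.\ \cite[Prop.~3.2]{BGHL14}).

\begin{lem} \label{morita}
  Let $\cC'$ be a full subcategory of $\cC$. If every identity morphism of $\cC$ is a finite sum of morphisms factoring through objects of $\cC'$, then $\Tr(\cC') \to \Tr(\cC)$ is an isomorphism.
\end{lem}

\begin{proof}
  For each $X$, write $1_X = \sum_i p_i q_i$ with $\bar p_i = \bar q_i$ and with the target of $q_i$ in $\cC'$. Send $f \in \End(X)$ to $\sum_i (-1)^{\bar p_i (1 + \bar f)} \cl{q_i f p_i}$. Inserting the chosen decomposition of the identity between the factors of a composite shows that this is a trace function. It induces the inverse map.
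\end{proof}

Now suppose that each object $X$ of $\cC$ has a \emph{length} $|X| \in \N$ and a subsuperalgebra $R_X \subseteq \End(X)$. Suppose also that we have families $U(Z,X)$ and $D(X,Z)$ of homogeneous morphisms $Z \to X$ and $X \to Z$, respectively, such that:
\begin{enumerate}[label=(T\arabic*)]
  \item \label{T1} $U(X,X) = D(X,X) = \{1_X\}$, and for $Z \ne X$ both families are empty unless $|Z| < |X|$;
  \item \label{T2} every morphism $X \to Y$ is uniquely a finite sum $\sum_{Z,u,v} u\, h_{u,v}\, v$, where $u \in U(Z,Y)$, $v \in D(X,Z)$, and $h_{u,v} \in R_Z$.
\end{enumerate}
The following statement is essentially \cite[Prop.~2.11]{RS20}. We prove it by exhibiting the inverse.

\begin{prop} \label{triangle}
  The natural map $\iota \colon \bigoplus_X C(R_X) \to \Tr(\cC)$ is an isomorphism.
\end{prop}

\begin{proof}
  Using \ref{T2}, define $\pi \colon \End(X) \to \bigoplus_Z C(R_Z)$ by recursion on $|X|$. Put $\pi(h) = \cl h$ for $h \in R_X$, and
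  \begin{equation} \label{cut}
    \pi(uhv) = (-1)^{\bar u(\bar h + \bar v)} \pi(hvu), \qquad u \in U(Z,X),\ h \in R_Z,\ v \in D(X,Z),\ Z \ne X.
  \end{equation}
  By induction, $\iota \pi(f) = \cl f$ for every endomorphism $f$. So $\pi$ induces an inverse to $\iota$, provided that $\pi([f,g]) = 0$ for all $f \colon X \to Y$ and $g \colon Y \to X$.

  We show this by induction on $|X| + |Y|$. We may assume that $|X| \le |Y|$ and that $f$ and $g$ are single terms as in \ref{T2}. If either factors through an object $Z$ shorter than $X$, then \eqref{rotate} expresses $[f,g]$ through supercommutators for the pairs $(Z,X)$ and $(Z,Y)$, and induction applies. Otherwise $f = uh$ and $g = h'v$ with $h,h' \in R_X$. If $Y = X$, then $[f,g] = [h,h']$, which $\pi$ kills. If not, then $|X| < |Y|$ and
  \[
    [uh, h'v] = [u, hh'v] \pm [h, h'vu].
  \]
  Here $\pi$ kills the first term by \eqref{cut} and the second by induction.
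\end{proof}

\section{Frobenius W-algebras\label{sec:W}}

We recall the definition from \cite[\S3]{RS20}. Put $a \diamond a' = \sum_b (-1)^{\bar a' \bar b} a b a' b^\vee$ and $\kappa = \sum_b b \diamond b^\vee$. The element $\kappa$ is central, of degree $4d$. The Lie superalgebra $\fW(A)$ is $C(A)[\xi, z^{\pm 1}] \oplus \kk C$, where $C$ is central and
\begin{multline*}
  [a e^{u\xi} z^m, a' e^{v\xi} z^n]
  = (a \diamond a') \frac{2 \sinh \big( (nu - mv)\eta/2 \big)}{\eta}\, e^{(u+v)\xi} z^{m+n} \\
  + \delta_{m,-n} \tr \left( (a \diamond a') \frac{\sinh \big( m(u+v)\eta/2 \big)}{\sinh \big( (u+v)\eta/2 \big)} \right) C.
\end{multline*}
Both sides are power series in $u,v$, and one substitutes $\eta^2 = \kappa$. The element $L_{n,r}(a) = a \xi^r z^n$ has parity $\bar a$, \emph{degree} $2dr + \deg a$, \emph{rank} $n$, and \emph{order} $r$. All four are zero for $C$. Degree and rank are gradings, and order is a filtration, on $\fW(A)$ and on its enveloping algebra $\rW(A)$.

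Fix an ordered homogeneous basis $\bB_{C(A)}$ of $C(A)$, and homogeneous representatives in $A$ of its elements. Order $\Z$ by
\[
  \dotsb \vartriangleright -2 \vartriangleright -1 \vartriangleright \dotsb \vartriangleright 2 \vartriangleright 1 \vartriangleright 0,
\]
and order $\Z \times \N \times \bB_{C(A)}$ lexicographically. A sequence $\gamma = ((n_i,r_i,a_i))_{i=1}^t$ in this set, with $t \in \N$, is \emph{admissible} if it is weakly decreasing and no triple with $a_i$ odd is repeated. Its rank is $\sum_i n_i$ and its order is $\sum_i r_i$. It is \emph{positive} if all $n_i > 0$. By the PBW theorem, the monomials
\[
  L_\gamma = L_{n_1,r_1}(a_1) \dotsm L_{n_t,r_t}(a_t), \qquad \gamma \text{ admissible},
\]
form a basis of $\rW(A)/(C-k)$. Straightening a product does not raise its order, so those with $\gamma$ of order at most $r$ span the $r$-th filtered piece. We need nothing else about $\fW(A)$.

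\section{Affine wreath product algebras\label{sec:wreath}}

\subsection{Definition}

Let $G_n = A^{\otimes n} \rtimes S_n$. We number tensor factors from the right and write $a^{(i)}$ for $a$ placed in factor $i$, so that $w a^{(i)} = a^{(w(i))} w$ for $w \in S_n$. For $i \ne j$, let $s_{ij}$ be the transposition and let $\tau_{ij} = \sum_b b^{(j)} (b^\vee)^{(i)}$. Put $s_i = s_{i,i+1}$. The symmetry of $\tr$ and \eqref{dual} give the standard identities
\begin{equation} \label{tau}
  \tau_{ij} = \tau_{ji}, \qquad \tau_{ij}\, \ba = s_{ij}(\ba)\, \tau_{ij} \quad (\ba \in A^{\otimes n}).
\end{equation}

The \emph{affine wreath product algebra} $H_n = H_n(A)$ is obtained from $G_n$ by adjoining even elements $x_1,\dotsc,x_n$ of degree $2d$, which commute with each other and with $A^{\otimes n}$ and satisfy
\begin{equation} \label{hecke}
  x_{i+1} = s_i x_i s_i + \tau_{i,i+1} s_i, \qquad s_i x_j = x_j s_i \quad (j \ne i,i+1).
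\end{equation}
Put $P_n = A[x]^{\otimes n} = A^{\otimes n}[x_1,\dotsc,x_n]$. The PBW theorem for $H_n$ \cite[\S4]{Sav20} states that $P_n$ embeds in $H_n$ and
\begin{equation} \label{pbw}
  H_n = \bigoplus_{w \in S_n} P_n w = \bigoplus_{w \in S_n} w P_n.
\end{equation}
We filter $H_n$ by \emph{order}, meaning total degree in the $x_i$. Then $\gr H_n = P_n \rtimes S_n$.

A composition $\lambda = (\lambda_1,\dotsc,\lambda_t)$ of $n$ divides the $n$ positions, from left to right, into \emph{blocks}. It determines a Young subgroup $S_\lambda$ and a subalgebra $H_\lambda = H_{\lambda_1} \otimes \dotsb \otimes H_{\lambda_t}$. Let $S^\lambda$ be the set of permutations that are increasing on each block. By \eqref{pbw}, $S^\lambda$ is a basis of $H_n$ as a right $H_\lambda$-module, and its inverses form a basis as a left module.

Let $\rho_n = (1\,2\,\dotsm\,n)$. For $a \in A$ and a positive sequence $\gamma$, set
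\[
  \ell_{n,r}(a) = a^{(1)} \Big( \frac{x_1 + \dotsb + x_n}{n} \Big)^r \rho_n,
  \qquad
  \ell_\gamma = \ell_{n_1,r_1}(a_1) \otimes \dotsb \otimes \ell_{n_t,r_t}(a_t).
\]

\subsection{A character that detects cycles}

Let $\sS$ be the free supercommutative algebra on the superspace $\bigoplus_{n \ge 1} C(A)[\xi] z^n$, graded by order. The products $\sL_\gamma = L_{n_1,r_1}(a_1) \dotsm L_{n_t,r_t}(a_t)$, taken in $\sS$ for positive admissible $\gamma$, form a basis of $\sS$.

\begin{lem} \label{character}
  For $n \ge 1$, there is an even trace function $\epsilon_n \colon H_n \to \sS$ such that:
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item $\epsilon_n$ does not raise order, and it strictly lowers order on $P_n w$ if $w$ is not an $n$-cycle;
    \item $\epsilon_n(\ell_{n,r}(a)) = L_{n,r}(\cl a) + \text{terms of order less than } r$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Define $\cyc \colon G_n \to C(A)$ to be zero on $A^{\otimes n} w$ unless $w$ is an $n$-cycle. In that case choose a position $i$ and put
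  \[
    \cyc(g) = \cl{c_1 c_2 \dotsm c_n}
    \quad \text{for} \quad
    g = c_1^{(i)} c_2^{(w^{-1}(i))} \dotsm c_n^{(w^{1-n}(i))}\, w.
  \]
  The choice of $i$ is immaterial, since moving $c_1$ past the other $c_j$ produces the same sign in both expressions. Hence $\cyc$ is invariant under conjugation by $S_n$. Also $\cyc(a^{(i)} g) = \cl{a c_1 \dotsm c_n}$ and $\cyc(g a^{(i)}) = \cl{c_1 \dotsm c_n a}$. Thus $\cyc$ kills supercommutators with the generators of $G_n$, and so it is a trace function.

  Next let $J_i = \sum_{j < i} \tau_{ij} s_{ij}$. By \eqref{tau}, we have $J_{i+1} = s_i J_i s_i + \tau_{i,i+1} s_i$, and $J_i$ commutes with $A^{\otimes n}$ and with $s_j$ for $j \ne i-1,i$. Therefore $J_i$ also commutes with $J_1,\dotsc,J_{i-1}$. So there is a homomorphism
  \[
    \ev \colon H_n \to G_n[\xi], \qquad x_i \mapsto \xi + J_i,
  \]
  which is the identity on $G_n$. Extend $\cyc$ linearly over $\kk[\xi]$ and put $\epsilon_n(h) = \cyc(\ev(h)) z^n \in C(A)[\xi] z^n$. If $f$ is a monomial of degree $r$ in the $x_i$ and $g \in G_n$, then $\epsilon_n(fg)$ is $\cyc(g) \xi^r z^n$ plus lower powers of $\xi$. This gives (a) and (b).
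\end{proof}

\subsection{The cocenter}

\begin{prop} \label{wreath}
  Let $n,r \in \N$. The classes $\cl{\ell_\gamma}$, for $\gamma$ positive and admissible of rank $n$ and order at most $r$, form a basis of the image in $C(H_n)$ of the elements of order at most $r$.
\end{prop}

\begin{proof}
  \emph{Spanning.} This part follows the argument of \cite{RS20}. A supercommutator of homogeneous elements of $\gr H_n$ lifts to one in $H_n$. By induction on $r$, it therefore suffices to show that the leading terms of the $\ell_\gamma$ span $C(P_n \rtimes S_n)$. In that space,
  \begin{equation} \label{carry}
    \cl{c^{(i)} f w} = (-1)^{\bar c \bar f} \cl{f c^{(w(i))} w}, \qquad c \in A[x],\ f \in P_n,\ w \in S_n.
  \end{equation}
  Conjugate $w$ to a product of cycles on blocks, and use \eqref{carry} to collect the factors of $f$ at one position of each cycle. This shows that the classes of the elements $c_1^{(1)} \rho_{n_1} \otimes \dotsb \otimes c_t^{(1)} \rho_{n_t}$ span. Carrying an element once around its cycle by \eqref{carry} shows that such a class depends only on the images of the $c_i$ in $C(A[x]) = C(A)[x]$. So we may take $c_i = a_i x^{r_i}$ with $a_i \in \bB_{C(A)}$. By \eqref{carry} again, the $i$-th factor may then be replaced by $\ell_{n_i,r_i}(a_i)$. Finally, conjugation permutes the $t$ factors with Koszul signs. Hence we can sort them, and the class is zero if an odd factor is repeated.

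  \emph{Independence.} For a partition $\lambda$ of $n$, define a trace function on $H_\lambda$ by
  \[
    \epsilon_\lambda(h_1 \otimes \dotsb \otimes h_t) = \epsilon_{\lambda_1}(h_1) \dotsm \epsilon_{\lambda_t}(h_t) \in \sS.
  \]
  Let $\pr_\lambda \colon H_n \to H_\lambda$ be the projection killing $w P_n$ for $w \notin S_\lambda$. Neither map raises order. In the basis $S^\lambda$, left multiplication by $h \in H_n$ has the matrix $(\pr_\lambda(v^{-1} h w))_{v,w}$, whose entries have the parity of $h$. Taking matrix traces, we see that
  \begin{equation} \label{frobenius}
    \chi(h) = \sum_{\lambda \vdash n} \sum_{w \in S^\lambda} \epsilon_\lambda \big( \pr_\lambda(w^{-1} h w) \big)
  \end{equation}
  is a trace function on $H_n$.

  Let $\gamma$ be positive and admissible, of rank $n$ and order $s$, and let $\mu$ be the partition $(n_1,\dotsc,n_t)$. We compute $\chi(\ell_\gamma)$ modulo terms of order less than $s$, so we may conjugate in $\gr H_n$. We have $\ell_\gamma \in P_n \rho$, where the orbits of $\rho \in S_n$ are the blocks of $\mu$. By the definition of $\pr_\lambda$ and Lemma~\ref{character}(a), the pair $(\lambda,w)$ contributes only if the orbits of $w^{-1} \rho w$ are the blocks of $\lambda$. This means that $\lambda = \mu$ and that $w$ permutes blocks of equal size, preserving the order within each. Conjugation by such a $w$ permutes the tensor factors of $\ell_\gamma$, with the Koszul sign. Since $\sS$ is supercommutative, each such $w$ contributes $\sL_\gamma$, by Lemma~\ref{character}(b). If $N_\mu \ge 1$ is the number of these $w$, then
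  \[
    \chi(\ell_\gamma) = N_\mu\, \sL_\gamma + \text{terms of order less than } s.
  \]
  The $\sL_\gamma$ are linearly independent and $\kk$ has characteristic zero, so the $\cl{\ell_\gamma}$ are linearly independent.
\end{proof}

\section{The Frobenius Heisenberg category}

The strict graded monoidal supercategory $\Heis_k(A)$ of \cite[Def.~5.1]{BSW21} is generated by objects $\up$ and $\dn$. Its morphisms are linear combinations of oriented string diagrams, read from bottom to top, whose strings carry dots and tokens labelled by $A$. We use three of its basic properties; see \cite[\S5]{BSW21} and \cite[Th.~1.3]{Sav19}. Put $H_n^+ = H_n(A)$, $H_n^- = H_n(A^\op)$, and $\Lambda = \End(\one)$.

\begin{enumerate}[label=(H\arabic*)]
  \item \label{H1} There are homomorphisms of graded superalgebras $\imath \colon H_n^+ \to \End(\up^{\otimes n})$ and $\jmath \colon H_n^- \to \End(\dn^{\otimes n})$, compatible with tensor products. They send $x_i$ to a dot and $a^{(i)}$ to a token on string $i$. The crossings of adjacent strings are $\imath(s_i)$ and $-\jmath(s_i)$.
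  \item \label{H2} The identity of $\up \otimes \dn$ is the sum of a double crossing, which factors through $\dn \otimes \up$, and finitely many morphisms factoring through $\one$. This is one of the defining relations.
  \item \label{H3} For $r \ge -1$, let $o_r(a)$ be the counterclockwise bubble with token $a$ and $r-k$ dots, and let $o_r'(a)$ be the clockwise bubble with token $a$ and $r+k$ dots. (Negative labels denote the usual fake bubbles.) These elements of $\Lambda$ depend linearly on $\cl a$ and have degree $2dr + \deg a$. They satisfy $o_{-1}(a) = \tr(a) = -o_{-1}'(a)$ and
  \begin{equation} \label{grass}
    \sum_{\substack{i,j \ge -1 \\ i+j = r-1}} \sum_b o_i(ab)\, o_j'(b^\vee) = 0, \qquad r \ge 0.
  \end{equation}
\end{enumerate}

We also use the basis theorem for morphism spaces. In a diagram $X \to Y$, each string starts at an $\up$ of $X$ or a $\dn$ of $Y$, and ends at a $\dn$ of $X$ or an $\up$ of $Y$. A \emph{matching} is a bijection from these starting points to these end points. A diagram is \emph{reduced} if it has no closed strings, no string crosses itself, and no two strings cross more than once.

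\begin{theo}[{\cite[Th.~7.2]{BSW21}}] \label{hombasis}
  The superalgebra $\Lambda$ is free supercommutative on the $o_r(a)$, $r \in \N$, $a \in \bB_{C(A)}$. Given objects $X,Y$, choose an undecorated reduced diagram for each matching. Decorate the end of every string with a token from $\bB_A$ and a nonnegative number of dots, in all possible ways. The resulting morphisms form a basis of $\Hom(X,Y)$ as a right $\Lambda$-module, where $\Lambda$ acts by tensoring on the right.
\end{theo}

\begin{prop} \label{reduction}
  For every $k \in \Z$, we have an isomorphism
  \[
    \bigoplus_{m,n \in \N} C(H_m^-) \otimes C(H_n^+) \otimes \Lambda \xrightarrow{\cong} \Tr(\Heis_k(A)),
    \qquad
    \cl f \otimes \cl g \otimes \theta \mapsto \cl{\jmath(f) \otimes \imath(g) \otimes \theta}.
  \]
\end{prop}

\begin{proof}
  Applying \ref{H2} to an adjacent pair $\up \otimes \dn$ in a word lowers the number of pairs in which an $\up$ precedes a $\dn$. By Lemma~\ref{morita}, we may therefore restrict to the objects $X_{m,n} = \dn^{\otimes m} \otimes \up^{\otimes n}$. Give $X_{m,n}$ length $m+n$, and let $R_{X_{m,n}}$ be the image of $H_m^- \otimes H_n^+ \otimes \Lambda$. We check \ref{T1} and \ref{T2}, omitting $\imath$ and $\jmath$ from the notation.

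  Let $X = X_{m,n}$ and $Y = X_{m',n'}$. Consider a matching with $p$ downward and $q$ upward through strings, and put $Z = X_{p,q}$. Let $\mathrm{cap} \colon X \to Z$ and $\mathrm{cup} \colon Z \to Y$ consist of nested caps and nested cups, placed between the downward and the upward through strings. The matching is represented by exactly one diagram of the form
  \begin{equation} \label{normal}
    (\sigma \otimes g) \circ \mathrm{cup} \circ \mathrm{cap} \circ (f \otimes \sigma'), \qquad g \in S_{n'},\ f \in S_m,
  \end{equation}
  where $\sigma$ shuffles the downward through strings with the left legs of the cups, and $\sigma'$ shuffles the upward through strings with the right legs of the caps. Indeed, $\sigma$ and $\sigma'$ record where the cups and caps start, and then $g$ and $f$ record where each string ends. The diagram is reduced: two strings ending at the top can cross only in $g$, two ending at the bottom only in $f$, and any other pair only in one of the shuffles.

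  All strings end at the top of $g$ or at the bottom of $f$. By \eqref{pbw}, decorating their ends amounts, up to signs, to letting $g$ and $f$ run over bases of $H_{n'}^+$ and $H_m^-$. Theorem~\ref{hombasis} says that we then obtain a $\Lambda$-basis of $\Hom(X,Y)$ as $Z,\sigma,\sigma'$ vary. Since \eqref{normal} is bilinear in $(g,f)$, any homogeneous bases will do.

  Now $H_{n'}^+$ is a free right module over the copy of $H_q^+$ on its $q$ rightmost strings, and $H_m^-$ is a free left module over the copy of $H_p^-$ on its $p$ leftmost strings. Choose homogeneous module bases $\{g_\alpha\}$ and $\{f_\beta\}$, equal to $\{1\}$ when $Z = Y$ and $Z = X$, respectively. Set
  \[
    U(Z,Y) = \{ (\sigma \otimes g_\alpha) \circ \mathrm{cup} \}_{\sigma,\alpha},
    \qquad
    D(X,Z) = \{ \mathrm{cap} \circ (f_\beta \otimes \sigma') \}_{\sigma',\beta},
  \]
  and let all other families be empty. Then \ref{T1} holds. By the interchange law, the coefficients in $H_p^-$, $H_q^+$, and $\Lambda$ move to the middle of \eqref{normal}. So every morphism $X \to Y$ is uniquely a sum $\sum u\, h_{u,v}\, v$ with $h_{u,v} \in H_p^- \otimes H_q^+ \otimes \Lambda$. This gives \ref{T2}, and the case $X = Y = Z$ shows that $R_Z \cong H_p^- \otimes H_q^+ \otimes \Lambda$. Since $C(\Lambda) = \Lambda$, Proposition~\ref{triangle} gives the result.
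\end{proof}

\section{Trace of the Frobenius Heisenberg category}

We now define the elements considered in \cite[\S6]{RS20}. For $n \ge 1$, $r \in \N$, and $a \in A$, put
\[
  \hcL_{n,r}(a) = \imath(\ell_{n,r}(a)), \qquad \hcL_{-n,r}(a) = (-1)^{n-1} \jmath(\ell_{n,r}(a)).
\]
In rank zero, put
\begin{align}
  p_{r+1}(a) &= \sum_{\substack{i,j \ge -1 \\ i+j = r-1}} \sum_b (i+1)\, o_j'(b)\, o_i(b^\vee a), \label{power} \\
  \hcL_{0,r}(a) &= -\frac{1}{r+1} \bigg( p_{r+1}(a) + \sum_{i=1}^{\lfloor r/2 \rfloor} \binom{r+1}{2i+1} \hcL_{0,r-2i} \big( a \kappa^i / 4^i \big) \bigg). \label{zero}
\end{align}
For all $n \in \Z$, let $\cL_{n,r}(a) = \cl{\hcL_{n,r}(a)}$. This depends only on $\cl a$: for $n = 0$ this is part of the definition in \cite{RS20}, and for $n \ne 0$ it holds because \eqref{carry} is valid in $C(H_{|n|})$ when $c \in A$. In any case, the proof below works for every choice of representatives of $\bB_{C(A)}$.

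The trace is graded by degree, and by \emph{rank}, the number of upward strings minus the number of downward ones. It is also filtered by \emph{order}, the number of dots. Since the relations can trade curls for dots, we spell out how dots are counted. Grade $\Lambda$ by giving the generator $o_r(a)$ order $r$, as is needed for $\cL_{0,r}(a)$ to have order at most $r$. The $r$-th filtered piece of the trace is then spanned by the classes $\cl{\jmath(f) \otimes \imath(g) \otimes \theta}$ for which the orders of $f$, $g$, and $\theta$ add up to at most $r$.

\begin{theo}[{\cite[Th.~6.1]{RS20}}] \label{main}
  Let $A$ be a symmetric graded Frobenius superalgebra and let $k \in \Z$. The elements
  \[
    \cL_\gamma = \cL_{n_1,r_1}(a_1) \dotsm \cL_{n_t,r_t}(a_t), \qquad \gamma \text{ admissible},
  \]
  form a basis of $\Tr(\Heis_k(A))$. Consequently, $L_\gamma \mapsto \cL_\gamma$ defines a linear isomorphism
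  \[
    \zeta_k \colon \rW(A)/(C-k) \xrightarrow{\cong} \Tr(\Heis_k(A)).
  \]
  It identifies the degree gradings, the rank gradings, and the order filtrations of the two sides.
\end{theo}

\begin{proof}
  We first treat $\Lambda$. By \eqref{dual}, the terms of \eqref{grass} with $i = -1$ or $j = -1$ add up to $o_r'(a) - o_r(a)$. Induction on $r$ gives $o_r'(a) \equiv o_r(a)$, where $\equiv$ is equality modulo terms of order less than $r$. Then \eqref{power} gives $p_{r+1}(a) \equiv -(r+1) o_r(a)$, and \eqref{zero} gives $\hcL_{0,r}(a) \equiv o_r(a)$, again by induction. By Theorem~\ref{hombasis}, the admissible monomials in the $\hcL_{0,r}(a)$ of order at most $s$ thus form a basis of the part of $\Lambda$ of order at most $s$, for every $s$.

  An admissible sequence $\gamma$ is the concatenation of three arbitrary admissible sequences, in which the $n_i$ are respectively negative, positive, and zero. Changing the signs of the $n_i$ turns the first into an arbitrary positive admissible sequence $\gamma^-$. Call the second $\gamma^+$, and let $\theta \in \Lambda$ be the monomial in the $\hcL_{0,r}(a)$ given by the third. Then
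  \[
    \cL_\gamma = \pm \cl{\jmath(\ell_{\gamma^-}) \otimes \imath(\ell_{\gamma^+}) \otimes \theta}.
  \]
  Apply Proposition~\ref{wreath} to $A$ and to $A^\op$, which has the same cocenter, and then apply Proposition~\ref{reduction}. We find that the $\cL_\gamma$ form a basis of the trace, and that those with $\gamma$ of order at most $s$ span its $s$-th filtered piece. The same holds for the $L_\gamma$ by Section~\ref{sec:W}. Finally, $\deg b + \deg b^\vee = 2d$ and $\deg \kappa = 4d$, so the definitions show that $\cL_{n,r}(a)$ has degree $2dr + \deg a$ and rank $n$, as does $L_{n,r}(a)$.
\end{proof}

\section{Comments on the proof\label{sec:comments}}

The outline of our argument, its reliance on Theorem~\ref{hombasis}, the spanning argument, and the change of generators in $\Lambda$ are shared with \cite{RS20}. The simplifications are as follows.

\begin{enumerate}[label=(\alph*)]
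  \item In \cite[Prop.~6.5, Cor.~6.6]{RS20}, independence in $C(H_n)$ is proved by closing up diagrams in an auxiliary Heisenberg category, whose central charge depends on the finite set being tested. The closures are reduced with the curl and bubble slide relations, the error terms are controlled by an order on bubble monomials, and Theorem~\ref{hombasis} is invoked at the auxiliary charge. Here the single function \eqref{frobenius} separates all the basis elements at once. Section~\ref{sec:wreath} uses only the presentation of $H_n$ and \eqref{pbw}.
  \item In \cite[\S2.4]{RS20}, the triangular decomposition comes from describing the commutator subspace through nested inductions and then intersecting it with $\bigoplus_X R_X$. Here one induction verifies the inverse \eqref{cut}.
  \item The proof of \cite[Prop.~6.2]{RS20} treats the two signs of $k$ separately and uses a variant of Theorem~\ref{hombasis} with the dots in other positions. The normal form \eqref{normal} lets us apply that theorem as stated, for all $k$ at once.
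\end{enumerate}

Reeks and Savage also conjecture that $\zeta_k$ is multiplicative. That conjecture is not part of Theorem~\ref{main}, and we do not address it.

\end{document}
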